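\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\rest}{{\restriction}}
\newcommand{\forces}{\Vdash}
\newcommand{\Ord}{{\rm Ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A proof by games that under $AD_{\mathbb{R}}$ every set of reals is $\Theta$ universally Baire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this note we give a short and elementary proof of a theorem of Sargsyan \cite{Sar}.

\begin{theorem}[Sargsyan]\label{main}
Under $AD_{\bR}$, every set of reals is $\Theta$ universally Baire.
\end{theorem}

We call $A\subseteq\bR$ \textit{$\Theta$ universally Baire} ($\Theta$-uB) if there are trees $T$ and $S$ on $\omega\times\Ord$ such that $A=p[T]$ and every poset that is a surjective image of $\bR$ forces $p[T]=\bR\setminus p[S]$. These are the posets treated in \cite[Section 5]{Sar}. They include $Coll(\omega,\bR)$ and all posets of cardinality less than $\Theta$, and we require one pair of trees to serve for all of them.

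Like \cite{Sar}, we start from the theorem of Martin and Woodin that under $AD_\bR$ every set of reals is Suslin, that is, the projection of a tree on $\omega\times\Ord$ (see \cite{Lar}). This cannot be avoided, since Theorem~\ref{main} implies it.\footnote{The proofs of the Martin--Woodin theorem known to us have $DC$ or $AD^+$ in the background theory. Likewise, \cite{Sar} applies theorems of $AD^+$ under the hypothesis $AD_\bR$, and Theorem~\ref{main} is meant in the same sense. Theorem~\ref{local} uses neither $DC$ nor $AD^+$, so it yields Theorem~\ref{main} over every background theory in which Theorem~\ref{main} is provable.} Suslin representations need not remain complementary after forcing. For instance, once $\omega_1$ is collapsed, the usual tree on $\omega\times\omega_1$ for the set of codes of wellorderings misses the codes of $\omega_1^V$. So the work lies in the next theorem, which we prove in full.

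\begin{theorem}\label{local}
Assume $ZF+AD_\bR$. If $A$ and $\bR\setminus A$ are Suslin, then $A$ is $\Theta$-uB.
\end{theorem}

The proof completed in \cite{Sar} goes through $\Gamma$-Woodin models, their iteration strategies, the mice $\mathcal{M}_1^{\#,\Sigma}$, and ultraproducts by supercompactness measures. Larson, Sargsyan and Wilson \cite[Remarks 1.2 and 1.3]{LSW} indicate two other routes to results of this kind, without details. One takes ultrapowers of trees, assuming $DC$ and that $\omega_1$ is supercompact. The other obtains highly complete homogeneity systems from partition properties. The first is the shortest earlier approach we know. To carry it out under $AD_\bR$, one needs Solovay's normal measure on $\wp_{\omega_1}(\bR)$ from \cite{Sol}, the wellfoundedness of its ultrapowers, and a transfer of the relevant forcing statement to the ultrapower.

The proof below uses no inner models, no measures and no ultrapowers. It consists of two games. The first shows that every generic real lies on a ground model tree that projects either into $A$ or into its complement. These trees are on $\omega\times\bR$, and they depend on the name of the real. The second shows that all the trees projecting into a given Suslin set can be mapped into a single tree on $\omega\times\Theta$.

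Neither game is new. The first is the Banach--Mazur game, and Theorem~\ref{capture} is a version of the passage from the Baire property to trees due to Feng, Magidor and Woodin \cite{FMW}.\footnote{Guo \cite{Guo} has recently carried out this passage in $ZF$, obtaining trees on ordinals. The test space used there is not a surjective image of $\bR$, so $AD_\bR$ does not apply to it directly. We do not use that result.} The second game and Lemma~\ref{chain} come from the proofs of the periodicity theorems of Martin and Moschovakis \cite[Sections 6B and 6C]{Mos}, a method that Martin applied to games on reals in \cite{Mar}. What we add is the use of these comparisons on all trees at once, which gives one tree that handles every name.

\section{$A$-trees}

We work in $ZF$. As usual, $\bR=\omega^\omega$, and $\Theta$ is the least nonzero ordinal that is not a surjective image of $\bR$. The nodes of a tree $W$ on $\omega\times Z$ are written as pairs $(s,u)$ of sequences of the same length, and for $x\in\bR$ we set $W_x=\{u:(x\rest|u|,u)\in W\}$. A tree is \textit{pruned} if it is nonempty and has no terminal nodes. A pruned tree on the ordinals has a branch, found by always taking the least available ordinal. In each of our games a legal move is always available, and strategies are understood to make legal moves.

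\begin{definition}
For $A\subseteq\bR$, an $A$-tree is a pruned tree $W$ on $\omega\times\bR$ such that $p[W]\subseteq A$.
\end{definition}

\begin{theorem}\label{capture}
Assume $AD_\bR$. Let $A\subseteq\bR$, let $\bP$ be a poset that is a surjective image of $\bR$, and suppose $p\forces_\bP\dot x\in\bR$. Then there are $q\leq p$ and $W$ such that $W$ is an $A$-tree or an $(\bR\setminus A)$-tree, and $q$ forces that $\check W_{\dot x}$ has a pruned subtree.
\end{theorem}

\begin{proof}
Fix a surjection of $\bR$ onto $\bP$. A condition is played by playing a real that is mapped to it, and we suppress this coding. Players I and II alternately play conditions
\[
p\geq p_0\geq p_1\geq p_2\geq\cdots,
\]
where $p_i$ must decide $\dot x(i)$, say $p_i\forces\dot x(i)=m_i$. Player I wins if and only if $(m_i:i<\omega)\in A$. Let $\tau$ be a winning strategy for one of the players, and call the other player the \textit{opponent}. Let $W$ consist of the pairs
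\[
\big((m_i:i<n),(p_i:i<n)\big)
\]
that come from positions consistent with $\tau$. Then $W$ is an $A$-tree if $\tau$ is a strategy for I, and an $(\bR\setminus A)$-tree if $\tau$ is a strategy for II. Let $q$ be the opening move of $\tau$ in the first case, and let $q=p$ in the second.

Suppose $g\subseteq\bP$ is generic and $q\in g$. Call a position \textit{good} if it is consistent with $\tau$, the opponent is to move, and its last condition is in $g$. (We count $p$ as the last condition of the empty position.) By the choice of $q$, there is a good position. Given a good position with last condition $r$, consider the set of replies of $\tau$ to the opponent's legal next moves. This set is in $V$. It is dense below $r$, because the opponent can move below any $r'\leq r$. So it meets $g$, and hence every good position has a good proper extension.

The initial segments of good positions therefore form a pruned tree. All their conditions are in $g$, so the numbers $m_i$ they determine agree with $\dot x_g$. Thus they form a pruned subtree of $W_{\dot x_g}$.
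\end{proof}

\section{$\Theta$-extensions of Suslin representations}

We will use two standard consequences of $AD_\bR$. The first is $DC_\bR$, which holds because a game with two moves uniformizes any relation on $\bR$. It gives dependent and countable choice on every surjective image of $\bR$.

The second is the theorem of Wadge, Martin and Monk (see \cite{VW} or \cite{Lar}) that the relation ``$B$ is a continuous preimage of $C$ or of $\bR\setminus C$'' prewellorders $\wp(\bR)$. Let $w(B)$ be the rank of $B$ in this prewellordering. Continuous functions are coded by reals, so for each $C$ the set $\{B:w(B)\leq w(C)\}$ is a surjective image of $\bR$. In particular, $w(C)<\Theta$. We regard trees on $\omega\times\bR$ as sets of reals, through a fixed definable coding of finite sequences. The function $w$ serves only to avoid $DC$ and to keep the ordinals below $\Theta$.

A \textit{homomorphism} from a tree on $\omega\times Z$ to a tree on $\omega\times Z'$ is a map $h$ that leaves first coordinates unchanged and satisfies $h(t\rest k)=h(t)\rest k$ for all nodes $t$ and all $k\leq|t|$.

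\begin{theorem}\label{universal}
Assume $AD_\bR$, and let $A=p[T]$, where $T$ is a tree on $\omega\times\Ord$. Then there is a tree $T^+$ on $\omega\times\Theta$, definable from $T$, such that
\begin{enumerate}
\item every $A$-tree has a homomorphism into $T^+$, and
\item $p[T^+]=A$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\in A$ let $\ell(x)$ be the leftmost branch of $T_x$. For $x,y\in A$, write $x>_ny$ if $\ell(x)\rest n$ is lexicographically greater than $\ell(y)\rest n$, and define $x\geq_ny$ similarly.

A \textit{pointed tree} is a pair $a=(W,t)$, where $W$ is an $A$-tree and $t\in W$. We let $s_a$ be the first coordinate of $t$, and we set $|a|=|t|$, $a\rest k=(W,t\rest k)$ and $w(a)=w(W)$.

Given pointed trees $a=(W,t)$ and $b=(W',t')$ and a relation $R\subseteq A\times A$, the game $G(a,b,R)$ is played as follows. The players alternate, and I begins. At each turn, I adds one entry to $t$, staying in $W$, and II adds one entry to $t'$, staying in $W'$. In this way they build branches of $W$ and $W'$, whose first coordinates $x$ and $y$ belong to $A$. Player I wins if and only if $x\mathrel{R}y$. We write $a\mathrel{R^*}b$ if I has a winning strategy.

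\begin{lemma}\label{chain}
Suppose $a_k\mathrel{R_k^*}a_{k+1}$ for all $k<\omega$. Then there is a sequence $(x_k:k<\omega)$ in $A$ such that $s_{a_k}\subseteq x_k$ and $x_k\mathrel{R_k}x_{k+1}$ for all $k$.
\end{lemma}

\begin{proof}
Let $G_k=G(a_k,a_{k+1},R_k)$. Consider the game in which II names some $k$ and the players then play $G_k$. No strategy for II wins this game, since I can defeat it once $k$ is known. So I has a winning strategy. This gives a sequence $(\tau_k:k<\omega)$ such that $\tau_k$ is winning for I in $G_k$.

We let each $\tau_k$ play against the moves made by $\tau_{k+1}$. That is, by recursion on $m$ and simultaneously for all $k$, let $e^k_m$ be the move that $\tau_k$ makes after II has played $e^{k+1}_0,\dots,e^{k+1}_{m-1}$. All these moves are legal, because I in $G_{k+1}$ and II in $G_k$ extend the same node in the same tree. Let $x_k$ be the first coordinate of the branch obtained by appending $e^k_0,e^k_1,\dots$ to the node of $a_k$. Then $(x_k,x_{k+1})$ is the outcome of a run of $G_k$ according to $\tau_k$.
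\end{proof}

For $\alpha<\Theta$ let $N_\alpha$ be the set of pointed trees $a$ with $w(a)=\alpha$. It is empty or a surjective image of $\bR$. There is no infinite sequence $a_0>_n^*a_1>_n^*\cdots$, since Lemma~\ref{chain} would turn it into a lexicographically descending sequence in $\Ord^n$. So by $DC_\bR$, the relation $>_n^*$ is wellfounded on each $N_\alpha$. Let
\[
\rho_n(a)=\sup\{\rho_n(b)+1: b\in N_{w(a)}\text{ and }a>_n^*b\}
\]
be the rank function. The image of $N_\alpha$ under $\rho_n$ is an ordinal, and is therefore less than $\Theta$. Using G\"odel's pairing function, label each pointed tree by
\[
\lambda(a)=\langle w(a),\rho_{|a|}(a)\rangle<\Theta,
\]
and set
\[
h(a)=\big(s_a,(\lambda(a\rest1),\lambda(a\rest2),\dots,\lambda(a\rest|a|))\big),\qquad
T^+=\{h(a):a\text{ is a pointed tree}\}.
\]
Then $T^+$ is a tree on $\omega\times\Theta$ that is definable from $T$. For every $A$-tree $W$, the map $t\mapsto h(W,t)$ is a homomorphism into $T^+$, which proves clause 1. Every $x\in A$ is the projection of an $A$-tree with just one branch, so $A\subseteq p[T^+]$. The next lemma completes the proof of clause 2.

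\begin{lemma}\label{sound}
$p[T^+]\subseteq A$.
\end{lemma}

\begin{proof}
Let $(x,f)$ be a branch of $T^+$. If $k\geq1$ and $h(a)=(x\rest k,f\rest k)$, then $a\in N_\alpha$, where $\alpha$ is the first component of $f(0)$. So we can choose pointed trees $a_k\in N_\alpha$, for $k\geq1$, with $h(a_k)=(x\rest k,f\rest k)$.

We claim that $a_k\geq_k^*a_{k+1}$. Let $b=a_{k+1}\rest k$. Both $b$ and $a_k$ have length $k$ and label $f(k-1)$, so $\rho_k(b)=\rho_k(a_k)$. Hence $b>_k^*a_k$ fails, and by $AD_\bR$ player II has a winning strategy in $G(b,a_k,>_k)$. Let I open that game by extending $b$ to $a_{k+1}$. From then on the strategy moves first, it extends $a_k$ against an opponent who extends $a_{k+1}$, and it ensures that its own real is $\geq_k$ the opponent's. So it is a winning strategy for I in $G(a_k,a_{k+1},\geq_k)$, as claimed.

By Lemma~\ref{chain} there are $x_k\in A$, for $k\geq 1$, such that $x_k\rest k=x\rest k$ and $x_k\geq_kx_{k+1}$. Fix $n\geq1$. For $k\geq n$, the relation $x_k\geq_kx_{k+1}$ implies $x_k\geq_nx_{k+1}$. So the sequence $(\ell(x_k)\rest n:k\geq n)$ is lexicographically nonincreasing, and it has an eventual value $u_n$. Looking at a large $k$, we see that $(x\rest n,u_n)\in T$ and $u_n\subseteq u_{n+1}$. Thus $\bigcup_nu_n$ is a branch of $T_x$, and $x\in A$.
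\end{proof}

This proves Theorem~\ref{universal}.
\end{proof}

\section{Every set of reals is $\Theta$-uB}

We can now prove Theorem~\ref{local}, and with it Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{local}]
Let $T$ and $S$ be trees on $\omega\times\Ord$ with $p[T]=A$ and $p[S]=\bR\setminus A$, and let $T^+$ and $S^+$ be given by Theorem~\ref{universal}. Then $p[T^+]=A$ and $p[S^+]=\bR\setminus A$. Suppose that $\bP$ is a surjective image of $\bR$ and that $g\subseteq\bP$ is generic.

The tree $\{(s,u,v):(s,u)\in T^+\text{ and }(s,v)\in S^+\}$ is wellorderable and has no branch in $V$. So it has a rank function in $V$, and hence no branch in $V[g]$. Thus $p[T^+]$ and $p[S^+]$ are disjoint in $V[g]$.

Let $x$ be a real of $V[g]$. By Theorem~\ref{capture} and genericity, there is $W\in V$, which in $V$ is an $A$-tree or an $(\bR\setminus A)$-tree, such that $W_x$ has a pruned subtree in $V[g]$. In the first case, a homomorphism from $W$ into $T^+$ carries this subtree onto a pruned subtree of $T^+_x$. That is a pruned tree on the ordinals, so $x\in p[T^+]$ in $V[g]$. In the second case, $x\in p[S^+]$ for the same reason. Therefore $V[g]\models p[T^+]=\bR\setminus p[S^+]$.
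\end{proof}

The application to inner models at the end of \cite{Sar} rests on the definability of the witnessing trees. Our construction gives information of the same kind.

\begin{corollary}
Assume $AD_\bR$, and let $T$ and $S$ be trees on $\omega\times\Ord$ that project to $A$ and $\bR\setminus A$. Then $A$ is $\Theta$-uB as witnessed by trees $T^+$ and $S^+$ on $\omega\times\Theta$ that are definable from $T$ and $S$ respectively. Moreover, if $N$ is an inner model of $ZF$ containing $T^+$ and $S^+$, and the poset $\bP\in N$ is a surjective image of $\bR$ in $V$, then $\bP$ forces $p[T^+]=\bR\setminus p[S^+]$ over $N$.
\end{corollary}

\begin{proof}
The first statement was just proved. For the second, any $g\subseteq\bP$ that is generic over $V$ is generic over $N$, and membership in $p[T^+]$ and $p[S^+]$ is absolute between $N[g]$ and $V[g]$. So no condition can force over $N$ that the two trees fail to project to complements.
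\end{proof}

\begin{thebibliography}{9}

\bibitem{FMW} Q.~Feng, M.~Magidor and W.~H.~Woodin, Universally Baire sets of reals, in \textit{Set Theory of the Continuum}, MSRI Publications 26, Springer, 1992, 203--242.

\bibitem{Guo} Z.~Guo, A topological characterization of universally Baire sets in ZF, arXiv:2611.38090, 2026.

\bibitem{Lar} P.~B.~Larson, \textit{Extensions of the Axiom of Determinacy}, University Lecture Series 78, American Mathematical Society, 2023.

\bibitem{LSW} P.~B.~Larson, G.~Sargsyan and T.~Wilson, A model of the Axiom of Determinacy in which every set of reals is universally Baire, \textit{Forum of Mathematics, Sigma} 13 (2025), e94; arXiv:2502.20510.

\bibitem{Mar} D.~A.~Martin, The real game quantifier propagates scales, in \textit{Cabal Seminar 79--81}, Lecture Notes in Mathematics 1019, Springer, 1983.

\bibitem{Mos} Y.~N.~Moschovakis, \textit{Descriptive Set Theory}, second edition, Mathematical Surveys and Monographs 155, American Mathematical Society, 2009.

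\bibitem{Sar} G.~Sargsyan, $AD_{\mathbb R}$ implies that all sets of reals are $\Theta$ universally Baire, \textit{Archive for Mathematical Logic} 60 (2021), 1--15; arXiv:2110.06075.

\bibitem{Sol} R.~M.~Solovay, The independence of DC from AD, in \textit{Cabal Seminar 76--77}, Lecture Notes in Mathematics 689, Springer, 1978.

\bibitem{VW} R.~Van Wesep, Wadge degrees and descriptive set theory, in \textit{Cabal Seminar 76--77}, Lecture Notes in Mathematics 689, Springer, 1978.

\end{thebibliography}

\end{document}
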